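\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\oa}{\overline{\alpha}}

\begin{document}

\title[The induction algorithm for Sturmian colorings]{A short proof of the induction algorithm for Sturmian colorings of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vertex coloring of a regular tree is Sturmian if it has exactly $n+2$ classes of $n$-balls for every $n$. Kim and Lim attached two sequences of edge-indexed graphs to such a coloring. They showed that in the acyclic case the graphs evolve by concatenation, as in the continued fraction algorithm, and that one sequence stabilizes exactly when the coloring is of bounded type.

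We give a short, self-contained proof of their theorem, edge indices included. It rests on an alternative valid for all Sturmian colorings: each graph either contains every class of $n$-balls or is isomorphic to its predecessor. The classification of quotient graphs, on which the original proof depends, is not assumed.
\end{abstract}
\maketitle

\section{Introduction}

An infinite word with exactly $n+1$ factors of each length $n$ is called Sturmian. Such words code irrational rotations \cite{MH}, and the continued fraction expansion of the angle can be read from the way their Rauzy graphs change with $n$ \cite{AR}. Kim and Lim carried factor complexity over to colorings of trees in \cite{KL1}, and found the counterpart of this evolution in \cite{KL2}.

Let $T$ be a $d$-regular tree, $\phi$ a coloring of its vertex set $VT$, and $\B_n(x)$ the ball of radius $n$ about $x$. Two $n$-balls are in the same \emph{class} if some isomorphism between them preserves colors and centers. \emph{We identify a class with the set of centers of its balls.} The classes of $n$-balls then form a partition $\BB_n$ of $VT$, and $\BB_{n+1}$ refines $\BB_n$. Put $\BB_{-1}=\{VT\}$.

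We assume throughout that $\phi$ is \emph{Sturmian}, that is, $|\BB_n|=n+2$ for all $n$. For each $n\ge-1$, exactly one class $S_n\in\BB_n$, the \emph{special} class, splits:
\[
S_n=A_{n+1}\sqcup B_{n+1},\qquad A_{n+1},B_{n+1}\in\BB_{n+1}.
\]
Every other class of $\BB_n$ is also a class of $\BB_{n+1}$. As in \cite{KL2}, the names are chosen so that $A_0=S_0$ and, for $n\geq0$, the vertices of $A_{n+1}$ have more neighbors in $A_n$ than those of $B_{n+1}$ (see Lemma~\ref{lem:arrows}). Let $C_n\in\BB_n$ be the class containing $S_{n+1}$.

The \emph{type set} of a vertex $x$ is $\{n\ge0: x\in S_n\}$. The coloring is \emph{of bounded type} if all type sets are finite.

\subsection{The graphs and their concatenation}

The graph $\G_n$ has vertex set $\BB_n$, and two classes are adjacent in it if an edge of $T$ joins them. It is connected and may have loops. Paths and cycles in $\G_n$ are always simple and contain no loops, and a class is not counted among its own neighbors. The coloring is \emph{cyclic} if some $\G_n$ has a cycle, and \emph{acyclic} otherwise.

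For a letter $\alpha\in\{A,B\}$, we write $\oa$ for the other letter, and $\alpha_n$ for $A_n$ or $B_n$ accordingly. Let $i(x,E)$ be the number of neighbors of $x$ in $E\subset VT$. For $D,E\in\BB_n$, set
\begin{equation}\label{eq:index}
i^\alpha_n(D,E)=i(x,E),\qquad\text{where } x\in D\setminus\oa_{n+1}.
\end{equation}
The choice of $x$ does not matter, since $D\setminus\oa_{n+1}$ is a single class of $(n+1)$-balls. The letter $\alpha$ matters only when $D=S_n$. We call $(D,E)$ an \emph{$\alpha$-arrow} if $i^\alpha_n(D,E)>0$. The edge-indexed graph $\G^\alpha_n$ consists of the classes that can be reached from $S_n$ along $\alpha$-arrows, together with the $\alpha$-arrows between them, indexed by $i^\alpha_n$. In particular, $\G^A_{-1}=\G^B_{-1}$ is one vertex with a loop of index $d$.

\begin{definition}[{\cite[Definition 3.2]{KL2}}]\label{def:concat}
An \emph{end} of a graph is a vertex with at most one neighbor. Let $V,V'$ be ends of two disjoint edge-indexed graphs. Let $\ell,\ell'$ be the indices of the loops at $V,V'$, and $m,m'$ those of the other edges leaving $V,V'$. A missing edge has index $0$.
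\begin{enumerate}
\item If $\ell=\ell'$, $m=m'$ and $1\le i<m$, the \emph{$(i)$-concatenation} merges $V$ and $V'$ into one vertex with a loop of index $\ell$. The two other edges leaving this vertex get the indices $i$ and $m-i$.
\item If $1\le i\le\ell$ and $1\le j\le\ell'$, the \emph{$(i,j)$-concatenation} adds an edge with index $i$ from $V$ to $V'$ and index $j$ from $V'$ to $V$. The two loops get the indices $\ell-i$ and $\ell'-j$.
\end{enumerate}
All other indices are kept. We write $\G^A_n\bowtie\G^B_n$ for a concatenation at the two copies of $C_n$, of the first kind if $C_n\ne S_n$ and of the second kind if $C_n=S_n$. Using this notation includes the claim that $C_n$ is an end of both graphs.
\end{definition}

\subsection{The induction algorithm}

Our aim is a new proof of the main theorem of \cite{KL2}. A sequence of edge-indexed graphs \emph{stabilizes} if its terms are all isomorphic from some point on.

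\begin{theorem}[{\cite[Theorem 1.2]{KL2}}]\label{thm:main}
The following hold for every Sturmian coloring $\phi$.
\begin{enumerate}
\item If $\phi$ is acyclic, there are $K\in\{0,1,\dots,\infty\}$ and an increasing sequence $(n_k)_{k\ge0}$, with $n_k=k$ for $0\le k\le K$, such that, as edge-indexed graphs,
\[
(\G^A_n,\G^B_n)\cong
\begin{cases}
(\G^A_{n-1},\J) & \text{if } 0\le n<K,\\
(\J,\J')\ \text{ or }\ (\J,\G^B_{n-1}) & \text{if } n=K,\\
(\G^A_{n-1},\G^B_{n-1}) & \text{if } n>K,\ n\notin\{n_k\},\\
(\J,\G^B_{n-1})\ \text{ or }\ (\G^A_{n-1},\J) & \text{if } n>K,\ n\in\{n_k\}.
\end{cases}
\]
Here $\J$ and $\J'$ denote concatenations $\G^A_{n-1}\bowtie\G^B_{n-1}$.
\item If $\phi$ is cyclic, it is of bounded type. In general, $\phi$ is of bounded type if and only if one of the sequences $(\G^A_n)$, $(\G^B_n)$ stabilizes.
\end{enumerate}
\end{theorem}

We also obtain the finer form of part (1) given in \cite[Theorem 3.5]{KL2}; see Remark~\ref{rem:K}. The inverse construction by direct limits is a separate theorem of \cite{KL2} and is not treated here.

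\subsection{The method and earlier work}

The proof in \cite{KL2} starts from the main result of \cite{KL1}: the quotient of $T$ by its color-preserving automorphisms is a ray or a line, possibly with loops. It then follows the indices through the possible coincidences among $A_n,B_n,C_n,S_n$. The criterion for bounded type is proved twice, for cyclic and for acyclic colorings, by following the position of the special ball. Kim, Lee, Lim and Sim \cite{KLLS} extended the algorithm to quasi-Sturmian colorings, again after determining the quotient graph.

We start instead from the observation that $\G^A_{n-1}$ can be read off from the component of $A_n$ in $\G_n-B_n$ (Lemma~\ref{lem:cut}). It follows that $\G^A_n$ either contains every class or is isomorphic to $\G^A_{n-1}$ (Proposition~\ref{prop:alt}). When $\G_n$ is a tree, this component and its counterpart for $B$ are the two pieces of the concatenation. The same alternative gives the criterion for bounded type in one argument, which uses neither acyclicity nor part (1). The shape of the quotient graph comes out at the end as a by-product.

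Several ingredients are known, and we reprove them in the form we need. Lemma~\ref{lem:refine} is the standard link between balls in trees and color refinement; see \cite[Lemma 2.6]{KV}. Lemma~\ref{lem:arrows} is essentially the elementary part of \cite[Lemmas 2.3 and 2.4]{KL2}, and the count behind it is used for finite graphs by Kiefer and McKay \cite[Section 4]{KM}. Formula \eqref{eq:cut} condenses \cite[Lemma 2.10]{KL2}. That a second common neighbor of $A_n$ and $B_n$ creates a cycle, and that cycles grow or persist, was noticed in \cite[Lemmas 2.5 and 5.2, Proposition 5.4]{KL2}. We take from \cite{KL1} the idea that every vertex is within bounded distance of $S_n$. The equivalence of (2) and (3) in Proposition~\ref{prop:bounded} and the content of Lemma~\ref{lem:three} are also due to \cite{KL1}.

Section~\ref{sec:graphs} establishes the alternative. We prove part (1) of Theorem~\ref{thm:main} in Section~\ref{sec:acyclic} and part (2) in Section~\ref{sec:bounded}. These two sections are independent of each other.

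\section{Classes of balls and their graphs}\label{sec:graphs}

\subsection{Preliminary: how the special class splits}

\begin{lemma}\label{lem:refine}
Let $n\ge0$. Two vertices $x,x'$ of one class of $\BB_n$ lie in the same class of $\BB_{n+1}$ if and only if $i(x,D)=i(x',D)$ for all $D\in\BB_n$.
\end{lemma}

\begin{proof}
Necessity holds because $\B_{n+1}(x)$ contains the $n$-balls about the neighbors of $x$.

For adjacent vertices $u,v$, let $h_k(u,v)$ be the isomorphism type of the colored tree, rooted at $v$, obtained from $\B_k(v)$ by deleting the branch through $u$. For $k=0$ this is the color of $v$. For $k\ge1$ the deleted branch has type $h_{k-1}(v,u)$, so $h_k(u,v)$ is determined by $h_{k-1}(v,u)$ and the class of $\B_k(v)$. By induction, $h_k(u,v)$ depends only on the classes of $u$ and $v$ in $\BB_k$. Sufficiency follows, since the class of $\B_{n+1}(x)$ is determined by $\phi(x)$ and the multiset of types $h_n(x,v)$, where $v$ runs over the neighbors of $x$.
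\end{proof}

\begin{lemma}\label{lem:arrows}
The classes $A_n,B_n$ can be named in exactly one way so that $A_0=S_0$ and, for all $n\ge0$ and $D\in\BB_n$,
\begin{equation}\label{eq:sign}
i^A_n(S_n,D)-i^B_n(S_n,D)\quad\text{is}\quad
\begin{cases}
\text{positive} & \text{if } D=A_n,\\
\text{negative} & \text{if } D=B_n,\\
\text{zero} & \text{otherwise.}
\end{cases}
\end{equation}
For $n\ge0$ and either letter $\alpha$, we then have the following.
\begin{enumerate}
\item The pair $(S_n,\alpha_n)$ is an $\alpha$-arrow, and so is every oriented edge of $\G_n$ other than $(S_n,\oa_n)$.
\item The graph $\G^\alpha_n$ contains $S_n$, $\alpha_n$ and $C_n$.
\item Every class of $\BB_n$ belongs to $\G^A_n$ or to $\G^B_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
All vertices of $S_n$ have equally many neighbors in any given class of $\BB_{n-1}$, that is, in $A_n\cup B_n$ and in each $D\ne A_n,B_n$. So the difference in \eqref{eq:sign} vanishes for $D\ne A_n,B_n$ and takes opposite values at $A_n$ and $B_n$. These values are nonzero by Lemma~\ref{lem:refine}. Thus \eqref{eq:sign} determines the names $A_{n+1},B_{n+1}$ inductively.

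(1) The first claim is immediate from \eqref{eq:sign}. Every oriented edge $(D,E)$ of $\G_n$ is an arrow for at least one letter, and $i^\alpha_n(D,E)\ge i^{\oa}_n(D,E)$ unless $(D,E)=(S_n,\oa_n)$.

(2) Only the case of $C_n\ne S_n$ needs an argument. Then $C_n=S_{n+1}$, which is adjacent to $\alpha_{n+1}$ by (1). Hence $(S_n,C_n)$ is an $\alpha$-arrow.

(3) On a path starting at $S_n$, the first edge is an arrow for some letter, and the later edges are arrows for both letters.
\end{proof}

By part (1), $\G_n$ has a distinguished path from $A_n$ to $B_n$, which we call the \emph{bridge}. If $C_{n-1}=S_{n-1}$, then $S_n\in\{A_n,B_n\}$ and the bridge is the edge $[A_nB_n]$. Otherwise $S_n=C_{n-1}$ differs from $A_n$ and $B_n$, and the bridge is $[A_nS_nB_n]$.

\subsection{Passing from $\G^\alpha_{n-1}$ to $\G^\alpha_n$}

Let $n\ge0$. The \emph{restriction} $\underline D$ of $D\in\BB_n$ is the class of $\BB_{n-1}$ containing $D$. Let $H^\alpha_n$ be the vertex set of the connected component of $\alpha_n$ in the graph $\G_n-\oa_n$, obtained by deleting the vertex $\oa_n$.

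\begin{lemma}\label{lem:cut}
Restriction is a bijection from $H^\alpha_n$ onto $V\G^\alpha_{n-1}$. For $D,E\in H^\alpha_n$ and either letter $\beta$,
\begin{equation}\label{eq:cut}
i^\alpha_{n-1}(\underline D,\underline E)=
\begin{cases}
i^\beta_n(D,E) & \text{if } E\ne\alpha_n,\\
i^\beta_n(D,\alpha_n)+i^\beta_n(D,\oa_n) & \text{if } E=\alpha_n.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Restriction is a bijection from $\BB_n\setminus\{\oa_n\}$ onto $\BB_{n-1}$: it sends $\alpha_n$ to $S_{n-1}=\alpha_n\sqcup\oa_n$ and fixes the other classes. Formula \eqref{eq:cut} holds for all $D,E\ne\oa_n$, because by \eqref{eq:index} both sides equal $i(x,\underline E)$ for $x\in D\setminus\overline\beta_{n+1}$.

Let also $E\ne\alpha_n$. As $\beta$ is arbitrary, $(\underline D,\underline E)$ is an $\alpha$-arrow of $\G_{n-1}$ if and only if $D$ and $E$ are adjacent in $\G_n$. So the paths from $\alpha_n$ in $\G_n-\oa_n$ correspond exactly to the paths of $\alpha$-arrows from $S_{n-1}$.
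\end{proof}

For $n\ge0$, we call $\G^\alpha_n$ \emph{full} if it contains all $n+2$ classes of $\BB_n$.

\begin{proposition}\label{prop:alt}
If $\G^\alpha_n$ contains $\oa_n$, it is full. Otherwise restriction is an isomorphism of edge-indexed graphs $\G^\alpha_n\cong\G^\alpha_{n-1}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:arrows}~(1), $V\G^\alpha_n$ is a connected set containing $\alpha_n$, and the only edge of $\G_n$ that can leave it is $(S_n,\oa_n)$. If it contains $\oa_n$, no edge leaves it, so it is all of $\BB_n$. If not, it equals $H^\alpha_n$, and $i^\alpha_n(D,\oa_n)=0$ for each of its elements $D$. Now apply Lemma~\ref{lem:cut} with $\beta=\alpha$.
\end{proof}

In particular, $|V\G^\alpha_n|$ is nondecreasing in $n$, and $(\G^\alpha_n)$ stabilizes if and only if only finitely many of its terms are full.

\section{The algorithm for acyclic colorings}\label{sec:acyclic}

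In this section $\phi$ is acyclic, so each $\G_n$ is a tree, apart from its loops.

\subsection{Full graphs are concatenations}

\begin{lemma}\label{lem:nbr}
Let $n\ge0$. A neighbor of $S_n$ in $\G_n$ belongs to $\G^\alpha_n$ if and only if it is $\alpha_n$ or $C_n$. Consequently, $\G^\alpha_n$ is full if and only if $\oa_n\in\{S_n,C_n\}$.
\end{lemma}

\begin{proof}
The classes $\alpha_n$ and $C_n$ belong to $\G^\alpha_n$ by Lemma~\ref{lem:arrows}~(2). Let $D\ne\alpha_n$ be a neighbor of $S_n$ belonging to $\G^\alpha_n$. Since $\G_n$ is a tree, $(S_n,D)$ is an $\alpha$-arrow, and by \eqref{eq:sign} it is also an $\oa$-arrow. Thus $[A_{n+1}DB_{n+1}]$ is a path in the tree $\G_{n+1}$. It must be the bridge, so $D=S_{n+1}=C_n$.

The second claim follows from Proposition~\ref{prop:alt}, since $\oa_n$ is either $S_n$ or a neighbor of $S_n$.
\end{proof}

\begin{proposition}\label{prop:concat}
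If $\G^\beta_n$ is full, then $\G^\beta_n\cong\G^A_{n-1}\bowtie\G^B_{n-1}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:arrows}~(1), every oriented edge of $\G_n$ is a $\beta$-arrow, with the possible exception of $(S_n,\overline\beta_n)$. If this edge is not a loop, it is a $\beta$-arrow too, being the only path from $S_n$ to $\overline\beta_n$. Hence the numbers $i,j$ below are positive.

Identify $V\G^A_{n-1}$ with $H^A_n$ by Lemma~\ref{lem:cut}. By \eqref{eq:cut}, the indices of $\G^A_{n-1}$ and $\G^\beta_n$ agree on $H^A_n$, except on the pairs $(D,A_n)$ with $D$ adjacent to $B_n$. The same holds with $A$ and $B$ exchanged.

\emph{Suppose that $C_{n-1}=S_{n-1}$.} The bridge is the edge $[A_nB_n]$, and $H^A_n,H^B_n$ are its two sides in the tree $\G_n$. The exceptional pairs are therefore the loops at $A_n$ and $B_n$. By \eqref{eq:cut}, their indices in $\G^\beta_n$ are smaller than in $\G^A_{n-1}$ and $\G^B_{n-1}$ by
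\[
i=i^\beta_n(A_n,B_n)\qquad\text{and}\qquad j=i^\beta_n(B_n,A_n),
\]
respectively. The vertices $A_n,B_n$ are the two copies of $C_{n-1}=S_{n-1}$. This class is an end of both graphs, by Lemma~\ref{lem:nbr} if $n\ge1$ and trivially if $n=0$. So $\G^\beta_n$ is the $(i,j)$-concatenation.

\emph{Suppose that $C_{n-1}\ne S_{n-1}$.} The bridge is $[A_nS_nB_n]$. By Lemma~\ref{lem:nbr}, we have $C_n=\overline\beta_n$, and $S_n$ has no neighbors besides $A_n$ and $B_n$. Hence the subtrees on $H^A_n$ and $H^B_n$ cover $\G_n$ and meet only in $S_n=C_{n-1}$, which is an end of both. The exceptional pairs are $(S_n,A_n)$ and $(S_n,B_n)$. In $\G^\beta_n$ they have the indices
\[
i=i^\beta_n(S_n,A_n)\qquad\text{and}\qquad j=i^\beta_n(S_n,B_n).
\]
By \eqref{eq:cut}, their indices in $\G^A_{n-1}$ and $\G^B_{n-1}$ both equal $m=i+j$. So $\G^\beta_n$ is the $(i)$-concatenation.
\end{proof}

\subsection{The times of concatenation}

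\begin{proof}[Proof of Theorem~\ref{thm:main}~(1)]
By Propositions~\ref{prop:alt} and~\ref{prop:concat}, $\G^\alpha_n$ is a concatenation when it is full, and is isomorphic to $\G^\alpha_{n-1}$ when it is not. Let $n_0<n_1<\cdots$ be the integers $n\ge0$ for which at least one of $\G^A_n,\G^B_n$ is full. There are infinitely many, since by Lemma~\ref{lem:arrows}~(3) the two sequences cannot both stabilize. Let $K$ be the least $n\ge0$ for which $\G^A_n$ is full, or $\infty$ if there is none.

For $0\le n<K$, the graph $\G^A_n\cong\G^A_{-1}$ has one vertex. Hence $A_n=S_n=C_n$ by Lemma~\ref{lem:arrows}~(2), and $\G^B_n$ is full. This gives $n_k=k$ for $k\le K$ and the first three cases of the theorem.

It remains to see that both graphs cannot be full when $n>K$. Suppose that both are full for some $n\ge0$. By Lemma~\ref{lem:nbr}, $\{A_n,B_n\}=\{S_n,C_n\}$. Let $\alpha$ be the letter with $S_n=\alpha_n$. By the same lemma, the only neighbor of $\alpha_n$ is $C_n=\oa_n$. Thus $H^\alpha_n=\{\alpha_n\}$ and $\G^\alpha_{n-1}$ has one vertex, so no $\G^\alpha_m$ with $0\le m<n$ is full. Now $A_0=S_0$, so $\G^B_0$ is full; this rules out $\alpha=B$, whether $n=0$ or $n\ge1$. Therefore $S_n=A_n$ and $n=K$.
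\end{proof}

\begin{remark}\label{rem:K}
By Lemma~\ref{lem:nbr}, our $K$ and $(n_k)$ are those of \cite{KL2}. The further details in \cite[Theorem 3.5]{KL2} follow at once. For $0\le n\le K$ we have $C_{n-1}=S_{n-1}$, so these steps use $(i,j)$-concatenations. If $K<\infty$, there are two possibilities.
\begin{enumerate}
\item[(a)] $S_K=A_K$. Both graphs are full and $C_K=B_K$. They are an $(i,j)$- and an $(i',j)$-concatenation, with the same $j$ because $B_K$ is not special, and with $i<i'$ by \eqref{eq:sign}.
\item[(b)] $S_K=B_K$. Then $K\ge1$ and only $\G^A_K$ is full. The class $B_{K-1}\in\BB_K$ is a neighbor of $S_K$ other than $A_K$, so $C_K=B_{K-1}$ by Lemma~\ref{lem:nbr}.
\end{enumerate}
\end{remark}

\section{Colorings of bounded type}\label{sec:bounded}

Now $\phi$ is any Sturmian coloring. The normalization $A_0=S_0$ is not used in this section, so the two letters play symmetric roles.

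\subsection{Stabilization}

\begin{proposition}\label{prop:bounded}
The following are equivalent.
\begin{enumerate}
\item One of the sequences $(\G^A_n)$, $(\G^B_n)$ stabilizes.
\item Every vertex has a finite type set.
\item Some vertex has a finite type set.
\end{enumerate}
\end{proposition}

\begin{proof}
$(1)\Rightarrow(2)$. Suppose that $\G^A_n$ is not full for any $n>N$. Let $U_n\subset VT$ be the union of the classes in $\G^A_n$. By Proposition~\ref{prop:alt},
\[
U_{n+1}=U_n\setminus B_{n+1}\qquad(n\ge N).
\]
By \eqref{eq:index} and the definition of $\G^A_n$, all neighbors of a vertex of $U_n\setminus B_{n+1}$ lie in $U_n$. So $\bigcap_{n\ge N}U_n$ is closed under adjacency in $T$. It misses $B_{N+1}$, hence it is empty. Since the sets $U_n$ decrease and $S_n\subset U_n$, each vertex lies in only finitely many $S_n$.

$(2)\Rightarrow(3)$ is trivial.

$(3)\Rightarrow(1)$. Suppose that $x\notin S_n$ for all $n\ge N$, where $N\geq0$. The class $D\in\BB_N$ of $x$ is then a class of every later $\BB_n$. By Lemma~\ref{lem:arrows}~(3) we may assume that $D$ belongs to $\G^B_N$. By Proposition~\ref{prop:alt}, it belongs to $\G^B_n$ for all $n\ge N$. We claim that $\G^A_n$ is not full for any $n\ge N$.

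Otherwise $D$ belongs to both $\G^A_n$ and $\G^B_n$ for some $n\ge N$. Let $y\in VT$. On a path in $\G_n$ from the class of $y$ to $S_n$, no class before the last is special. So the path lifts to a path in $T$ from $y$ to some $z\in S_n$, say $z\in\alpha_{n+1}$. A path of $\alpha$-arrows from $S_n$ to $D$ does not return to $S_n$, so it lifts to a path starting at $z$. Thus every $y$ is within distance $r=2n+2$ of some $x'\in D$.

For every $m$, a color-preserving isomorphism $\B_{m+r}(x')\to\B_{m+r}(x)$ carries $\B_m(y)$ to an $m$-ball centered in $\B_r(x)$. Hence $|\BB_m|$ is at most the number of vertices of $\B_r(x)$ for all $m$, a contradiction.
\end{proof}

\subsection{Cyclic colorings}

\begin{lemma}\label{lem:three}
If $x$ has an infinite type set, then for every $m$ the ball $\B_1(x)$ meets at most three classes of $\BB_m$.
\end{lemma}

\begin{proof}
The partitions induced by the $\BB_m$ on the finite ball $\B_2(x)$ become finer as $m$ grows, so they are eventually equal to one partition $\mathcal P$. Choose $n\ge1$ with $x\in S_n$ such that they equal $\mathcal P$ for all $m\ge n-1$. Each of $S_{n-1},S_n,S_{n+1}$ meets at most one block of $\mathcal P$, so it suffices to show that these three sets cover $\B_1(x)$.

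Suppose that a neighbor $y$ of $x$ lies in none of them. Its class $D\in\BB_{n-1}$ is then still a class of $\BB_{n+2}$. Since $D\in\BB_{n-1}$, every vertex of $S_n$ has a neighbor in $D$, as $x$ does. So $D$ is adjacent to both $A_{n+1}$ and $B_{n+1}$. Since $D\in\BB_{n+2}$, every vertex of $D$, and in particular $y$, has neighbors in both. Thus $\BB_{n+1}$ splits $S_n\cap\B_2(x)$, contrary to the choice of $n$.
\end{proof}

\begin{proposition}\label{prop:cyclic}
A Sturmian coloring which is not of bounded type is acyclic.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:bounded}, neither sequence stabilizes and all type sets are infinite. By Lemma~\ref{lem:three} and \eqref{eq:index}, each class has $\alpha$-arrows to at most two other classes.

\emph{Step 1: every cycle in every $\G_n$ contains both edges $[S_nA_n]$ and $[S_nB_n]$.} Suppose that a cycle $Z$ does not contain $[S_nB_n]$. By Lemma~\ref{lem:arrows}~(1), its edges are $A$-arrows in both directions, so no $A$-arrow leaves $Z$. Any path ending at $S_n$ consists of $A$-arrows. Hence $S_n$ lies on $Z$, and $V\G^A_n=VZ$.

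The two edges of $Z$ leaving $S_n$ are $A$-arrows, so replacing $S_n$ by $A_{n+1}$ gives a cycle in $\G_{n+1}$. It has the same length and avoids $B_{n+1}$, so the argument repeats. Thus $|V\G^A_m|=|VZ|$ for all $m\ge n$, and $(\G^A_m)$ stabilizes, a contradiction.

\emph{Step 2: a cycle of length $\ell$ in $\G_n$ yields a cycle of length $\ell+2$ in $\G_{n+1}$.} By Step 1, the cycle has the form $[S_nA_n\cdots B_nS_n]$. By Lemma~\ref{lem:arrows}~(1),
\[
P=[A_{n+1}A_n\cdots B_nB_{n+1}]
\]
is a path of length $\ell\ge3$ in $\G_{n+1}$. If $S_{n+1}$ lay on $P$, it would be at distance at least $2$ along $P$ from one of the two endpoints, say $A_{n+1}$. That part of $P$, together with the edge $[S_{n+1}A_{n+1}]$, would be a cycle not containing $[S_{n+1}B_{n+1}]$, contrary to Step 1. So $S_{n+1}$ is not on $P$, and the bridge closes $P$ into a cycle of length $\ell+2$.

If some $\G_n$ had a cycle of length $\ell$, then $\G_{n+k}$ would have a cycle of length $\ell+2k$ for every $k$. This is impossible, since $\G_{n+k}$ has only $n+k+2$ vertices.
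\end{proof}

Propositions~\ref{prop:bounded} and~\ref{prop:cyclic} together prove Theorem~\ref{thm:main}~(2).

\begin{remark}
These arguments also recover the shape of the quotient graph found in \cite{KL1}. By compactness, two vertices lie in one orbit of the color-preserving automorphisms if and only if no $\BB_n$ separates them. If $\phi$ is not of bounded type, Lemma~\ref{lem:three} shows that each vertex of the quotient has at most two neighbors. Being infinite and connected, the quotient is a ray or a line, apart from loops.

If $\phi$ is of bounded type, take $N\ge-1$ minimal in the proof of $(1)\Rightarrow(2)$ above. Then $U_N=VT$ is the disjoint union of $B_{N+1},B_{N+2},\dots$. These classes never split, so they are the orbits. Two distinct ones are adjacent exactly when they are consecutive, so the quotient is a ray, apart from loops.
\end{remark}

\end{document}
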